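# Gyroscopic precession around a tidally deformed compact object to all orders in the tide and the spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gyro orbiting a compact object responds to the tidal field of the surroundings. Nath, Kuzur and Mallick computed this effect to first order in the rotation and in an axisymmetric tide, inside a limiting distance, and left a non-perturbative treatment open. We give one. On any circular geodesic of a stationary axisymmetric vacuum, the precession frequency is fixed by the gradient of a single metric function. We express that function exactly, through a Toeplitz operator, in terms of the moments of the host and of the tide. Neither the spin nor the tide need be small. The tidal correction to frame dragging drops out of the frequency at first order in the rotation, so it imposes no limiting distance. For a Kerr black hole in an even static multipolar tide, the frequency is elementary to all orders. For neutron stars and white dwarfs we obtain the linear shift in closed form, including the Love number. The linear results also give the secular effect of a companion orbiting in the equatorial plane.

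## 1 Introduction

Since GW170817 [1], tidal deformation has been one of the main probes of the equation of state (EoS) of dense matter. The response of a neutron star (NS) or white dwarf (WD) to a weak tide is described by its Love number [2]. The tide and the response both alter the exterior spacetime, where a test gyro can sample them.

The kinematics of gyros on circular orbits is well understood [3,4,5], and it has been applied to the multipoles of isolated sources [6]. Nath, Kuzur and Mallick [7] asked how a companion star (CS) changes the gyro precession frequency (GPF) around a host star (HS). They expanded the frame-dragging frequency as $\omega+W+\dots$, where $\omega=O(\epsilon_\Omega)$ and $W=O(\epsilon_\Omega\epsilon_T)$ in the rotation and tidal parameters, and computed $W$ numerically. Their results are restricted to $W<\omega$. This region ends at 4200–5000 km for their NS models and at 9300 km for their WD. They named a non-perturbative formalism as the next goal.

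Related work treats metrics and orbits. Tidally deformed metrics are known for slowly rotating bodies [8,9], and tidally perturbed geodesics are studied in [10,11,12]. Cocco et al. [13] obtained secular orbital shifts for arbitrary Kerr spin, at first order in a quadrupolar tide. Exact distorted Kerr metrics were found in [14,15] and analysed in [16]. Axis data were recently used to show that nonlinear black-hole Love numbers vanish [17]. We know of no calculation of the tidal GPF that is exact in both the spin and the tide.

We carry out that calculation here. Its tools are established: the linear system of the Ernst equation [18], its Riemann–Hilbert formulation [19], and integration along the axis and a boundary [20]. The link between the conformal factor and a tau function is due to Korotkin and Nicolai [21]; see also [22]. The link between tau functions and Widom's determinant [23] is developed in [24]. To our knowledge, the new results are the representation (11), (14) in a shell with sources on both sides, the precession law (17), and the tidal frequencies (23), (27) and (30).

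Section 2 develops the formalism. Section 3 applies it to NSs, WDs and black holes, and Section 4 concludes. We set $G=c=1$.

## 2 Formalism

As in [7], the HS and the tide are stationary and axisymmetric; Section 2.4 relaxes this. The vacuum between the HS and the source of the tide has the metric

$$
\begin{aligned}
ds^2&=G_{AB}\,dx^Adx^B+\mu\,(d\rho^2+dz^2),\qquad \mu=e^{2\gamma}/f,\\
G_{AB}\,dx^Adx^B&=-f(dt+\varpi\,d\phi)^2+\rho^2f^{-1}d\phi^2 .
\end{aligned}\tag{1}
$$

Put $\xi=z+i\rho=Re^{i\theta}$. In Sections 2.1 and 2.2 we assume that (1) is regular, with $f>0$, on a shell $R_1<R<R_2$ including both halves of the axis. In particular $\gamma=0$ on the northern axis. Nothing is assumed about the matter on either side of the shell.

With the twist potential $\chi$, define

$$
J=\frac1f\begin{pmatrix}1&\chi\\ \chi&f^2+\chi^2\end{pmatrix},\qquad Y=J_\xi J^{-1},\qquad \bar Y=J_{\bar\xi}J^{-1}. \tag{2}
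$$

The vacuum equations are

$$
(\rho Y)_{\bar\xi}+(\rho\bar Y)_\xi=0,\qquad \gamma_{\bar\xi}=-\frac{i\rho}{4}\,{\rm tr}\,\bar Y^2. \tag{3}
$$

### 2.1 Tidally deformed rotating star

We first separate the tide from the field of the HS without linearising. For a complex parameter $w$, consider the linear system

$$
d\Psi=\tfrac12\left[(1+\lambda)Y\,d\xi+(1+\lambda^{-1})\bar Y\,d\bar\xi\right]\Psi,\qquad \lambda^2=\frac{w-\bar\xi}{w-\xi}. \tag{4}
$$

Its connection is flat. This follows from (3), the identity $Y_{\bar\xi}-\bar Y_\xi+[Y,\bar Y]=0$, and

$$
d\lambda|_w=\frac{\lambda^2-1}{4i\rho}\left(\lambda\,d\xi-\lambda^{-1}d\bar\xi\right). \tag{5}
$$

Fix $\xi$ with $0<\theta<\pi$, and let $\Gamma$ be the arc $\{Re^{i\vartheta}:|\vartheta|\le\theta\}$. For $w\notin\Gamma$, define $\Psi_\pm$ by integrating (4) along the meridian from the north pole. The initial values are $(\lambda,\Psi_+)=(1,J)$ and $(\lambda,\Psi_-)=(-1,I)$. They solve (4) along the axis, so by flatness $\Psi_\pm$ solve the full system.

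Both matrices are unimodular and holomorphic in $w\notin\Gamma$. They are bounded, because $|\lambda|^{\pm1}$ has at worst an inverse square-root singularity on the meridian. At $w=\infty$ they equal $J$ and $I$. Since $J$ is symmetric, $J(\Psi^{\mathsf T})^{-1}$ solves (4) with $\lambda\to-\lambda$, and therefore

$$
\Psi_\mp=J(\Psi_\pm^{\mathsf T})^{-1}. \tag{6}
$$

Now continue the integration to the south pole. For $|w|>R$, the branch of $\Psi_+$ arrives with $\lambda=1$, as is seen at $w=\infty$. For $|w|<R$, the branch of $\Psi_-$ also arrives with $\lambda=1$, as is seen at $w=0$, where $\lambda=-e^{-i\theta}$. On the southern axis both obey $d\Psi=dJ\,J^{-1}\Psi$, so there

$$
\Psi_+=J\mathcal J_H(w)\quad(|w|>R),\qquad \Psi_-=J\mathcal J_T(w)^{-1}\quad(|w|<R),
$$

with factors independent of $R$. Varying $R$ shows that $\mathcal J_T$ is holomorphic for $|w|<R_2$, and that $\mathcal J_H$ is holomorphic for $|w|>R_1$ with $\mathcal J_H(\infty)=I$. On the annulus $R_1<|w|<R_2$ put

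$$
\mathcal J(w)=\mathcal J_T(w)\,\mathcal J_H(w). \tag{7}
$$

Let $\Phi$ be the solution integrated back up the meridian from $(\lambda,\Phi)=(1,J)$ at the south pole. It is holomorphic in $w$ across the interior of $\Gamma$. Uniqueness gives $\Psi_+=\Phi\mathcal J_H$ for $|w|>R$ and $\Psi_-=\Phi\mathcal J_T^{-1}$ for $|w|<R$. The boundary values on the two sides of $\Gamma$ thus satisfy $\Psi_+^{\rm out}=\Psi_-^{\rm in}\mathcal J$.

For real $w$ we have $|\lambda|=1$, so $\Psi_+\to J$ and $\Psi_-\to I$ uniformly in such $w$ as $\theta\to0$. Hence

$$
\mathcal J(z)=J(\rho=0,z),\qquad R_1<z<R_2. \tag{8}
$$

In particular $\mathcal J$ is symmetric. Using (6), we obtain both jump relations on $\Gamma$:

$$
\Psi_+^{\rm out}=\Psi_-^{\rm in}\mathcal J,\qquad \Psi_+^{\rm in}=\Psi_-^{\rm out}\mathcal J. \tag{9}
$$

The axis data therefore have a convergent Laurent series throughout the shell, with no logarithms, however strong the fields are. The factorisation (7) is unique by Liouville's theorem. We call the coefficients of $\mathcal J_T$ in powers of $w$ the tidal moments, and those of $\mathcal J_H$ in powers of $1/w$ the host moments. For a static field $f=e^{2U}$, (7) is the split of the harmonic function $U$ into growing and decaying Weyl multipoles.

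### 2.2 The metric in terms of the tidal and host moments

We open the arc into the unit circle by

$$
w(\zeta)=R\,\frac{2+i(\zeta+\zeta^{-1})\tan\frac\theta2}{2-i(\zeta+\zeta^{-1})\tan\frac\theta2},\qquad \lambda=e^{-i\theta/2}\,\frac{1+\zeta}{1-\zeta}.
$$

Each of the regions $|\zeta|<1$ and $|\zeta|>1$ covers the complement of $\Gamma$ once. The point $w=\infty$ corresponds to $\zeta_0=i\tan(\theta/4)$ and to $1/\zeta_0$. Define a symbol and its block Toeplitz operator by

$$
p(\zeta)=\mathcal J(w(\zeta))=\sum_kp_k\zeta^k,\qquad T(p)=(p_{j-k})_{j,k\ge0}. \tag{10}
$$

These depend only on the moments and the field point.

Put $\psi_+=\Psi_+(w(\zeta))$ inside the circle and $\psi_-=\Psi_-(w(\zeta))$ outside. Equation (9) becomes $p=\psi_-^{-1}\psi_+$. This relation continues $\psi_\pm$ analytically across the circle, and boundedness removes the possible singularities at $\zeta=\pm1$. It is a Wiener–Hopf factorisation, so $T(p)$ is invertible and

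$$T(p)^{-1}=T(\psi_+^{-1})\,T(\psi_-).$$

Apply this operator to the function $I/(1-\zeta_0\zeta)$. The factor $T(\psi_-)$ multiplies it by $\psi_-(1/\zeta_0)=I$. Evaluating the result at $\zeta_0$, where $\psi_+=J$, gives $J^{-1}/(1-\zeta_0^2)$. Since $(J^{-1})_{22}=1/f$,

$$
\boxed{\ \frac1f=(1-\zeta_0^2)\sum_{j,k\ge0}\zeta_0^{\,j+k}\left([T(p)^{-1}]_{jk}\right)_{22}\ } \tag{11}
$$

To find $\gamma$, consider the Fredholm determinant $\tau=\det[T(p^{-1})T(p)]$. We use Widom's formula [23], in the form proved in [24, Sec. 2.1]. If a smooth family of analytic symbols has both factorisations $p=\psi_-^{-1}\psi_+=\tilde\psi_+\tilde\psi_-^{-1}$, then

$$
\delta\ln\tau=\frac1{2\pi i}\oint{\rm tr}\left[p^{-1}\delta p\left(d\tilde\psi_-\,\tilde\psi_-^{-1}+\psi_+^{-1}d\psi_+\right)\right].
$$

Here $p(\zeta)=p(1/\zeta)$, so we can take $\tilde\psi_\pm(\zeta)=\psi_\mp(1/\zeta)^{-1}$. The substitution $\zeta\to1/\zeta$ then shows that the two terms are equal.

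Let $\delta$ move the field point at fixed $\zeta$. Since $p$ is constant at fixed $w$, (5) gives $\delta p=v\,\partial_\lambda p$, with

$$
v=-\frac i2\lambda\,\delta\theta-\frac{\lambda^2-1}{4i\rho}\left(\lambda\,\delta\xi-\lambda^{-1}\delta\bar\xi\right). \tag{12}
$$

Set $\Lambda_\pm=(\partial_\lambda\psi_\pm)\psi_\pm^{-1}$. Then $p^{-1}\partial_\lambda p=\psi_+^{-1}(\Lambda_+-\Lambda_-)\psi_+$, and

$$
\delta\ln\tau=\frac1{2\pi i}\oint v\,{\rm tr}\left[\Lambda_+^2-\Lambda_-^2+(\Lambda_+-\Lambda_-)^2\right]d\lambda. \tag{13}
$$

The last term is the integral of $\delta w\,{\rm tr}(\mathcal J^{-1}\partial_w\mathcal J)^2\,dw$ along $\Gamma$ and back, so it vanishes.

The forms $v\,{\rm tr}\Lambda_\pm^2\,d\lambda$ are holomorphic on their respective sides of the contour. On the contour they have at most simple poles, at $\lambda=0$ and $\lambda=\infty$. The two forms have the same residues there, because $dp/d\zeta=0$ at $\zeta=\pm1$. Their principal-value integrals are $\pm\pi i$ times the sum of the residues. Thus $\delta\ln\tau$ equals that sum.

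To evaluate it, write (4) with $\Psi$ as a function of $\lambda$, use (5), and compare the poles at $\lambda=0$. This gives $\Lambda_\pm(0)=2i\rho\bar Y$. By (12) and (3), the residue at $0$ is

$$-i\rho\,{\rm tr}\bar Y^2\,\delta\bar\xi=4\gamma_{\bar\xi}\,\delta\bar\xi .$$

Exchanging $\lambda\leftrightarrow1/\lambda$ and $\xi\leftrightarrow\bar\xi$ gives $4\gamma_\xi\,\delta\xi$ at $\infty$. As $\theta\to0$ the symbol becomes constant, so $\tau\to1$, while $\gamma\to0$. Therefore

$$
\boxed{\ e^{4\gamma}=\det\left[T(p^{-1})\,T(p)\right]\ } \tag{14}
$$

Equations (11) and (14) give $\mu=e^{2\gamma}/f$ at every off-axis point of the shell. No expansion in the spin or the tide has been made.

### 2.3 Calculation of the precession frequency

Let $u=u^A\partial_A$ be the four-velocity of a circular geodesic, not necessarily equatorial. Let $n$ be the unit vector orthogonal to $u$ in the $(t,\phi)$ plane, pointing towards increasing $\phi$. Define $\vec\Omega_P$ as the angular velocity of the orbiting frame $(e_\rho,n,e_z)$ relative to parallel-transported gyros, per unit proper time. This is the vorticity of the Killing congruence through the orbit [4], and its magnitude $\Omega_P$ is the GPF of [5,7].

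For $j=\rho,z$, the Christoffel symbols of (1) give

$$
\nabla_ue_j=\kappa_j\,n,\qquad \nabla_un=-\sum_j\kappa_je_j,\qquad \kappa_j=\frac{u^{\mathsf T}(\partial_jG)\,n}{2\sqrt\mu}.
$$

Thus $\Omega_P^z=\kappa_\rho$ and $\Omega_P^\rho=-\kappa_z$.

Write $D=\partial_\rho+i\partial_z$. The geodesic equation is $u^{\mathsf T}(DG)u=0$. Computing determinants in the orthonormal basis $(u,n)$ then gives $\det(DG)/\det G=[u^{\mathsf T}(DG)n]^2$. Hence

$$
(\Omega_P^z-i\Omega_P^\rho)^2=\frac{\det(DG)}{4\mu\det G}. \tag{15}
$$

So far this is kinematics. In vacuum, $\mu$ obeys [18]

$$
D\ln\mu=-\frac1\rho+\frac\rho4\,{\rm tr}\,(DG\,G^{-1})^2=\frac{\det(DG)}{2\rho}. \tag{16}
$$

The second equality uses $\det G=-\rho^2$, ${\rm tr}(DG\,G^{-1})=2/\rho$, and ${\rm tr}\,Q^2=({\rm tr}\,Q)^2-2\det Q$ for $2\times2$ matrices. Combining (15) and (16),

$$
\boxed{\ (\Omega_P^z-i\Omega_P^\rho)^2=\frac1{2\rho}\,(\partial_\rho+i\partial_z)\,\frac1\mu\ } \tag{17}
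$$

The modulus gives the GPF and the phase gives the precession axis. The orbital velocity has dropped out. The derivation of (17) does not need $f>0$, so it also holds inside an ergoregion.

Equations (11), (14) and (17) are the exact solution of the exterior problem. They give the GPF on every circular geodesic in the shell from the moments of the HS and the tide.

### 2.4 Circular geodesics in the equatorial plane

Suppose now that the spacetime is reflection symmetric. On the equator, for any radial coordinate $r$, (15) and (17) become

$$
\Omega_P^2=\frac{d(1/\mu)}{d(\rho^2)}=\frac{g^{rr}}4\,\frac{\partial_rg_{tt}\,\partial_rg_{\phi\phi}-(\partial_rg_{t\phi})^2}{g_{tt}g_{\phi\phi}-g_{t\phi}^2}. \tag{18}
$$

Consider a slowly rotating HS in a static tide, as in [7]. At first order in $\epsilon_\Omega$ only $g_{t\phi}$ changes, and (18) is even in $g_{t\phi}$. **The whole series $\omega+W+\dots$ therefore drops out of the GPF at a given radius, at first order in the rotation and to all orders in the tide.** The ratio $W/\omega$ places no restriction on the calculation. In terms of the static potential $U=\frac12\ln f$,

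$$
\Omega_P^2=e^{2U-2\gamma}\,\frac{U_\rho(1-\rho U_\rho)}{\rho}+O(\epsilon_\Omega^2). \tag{19}
$$

Frame dragging still affects the precession angle per revolution, $2\pi(1-\Omega_P/|u^\phi|)$, through $u^\phi$.

A real CS is not axisymmetric, but at first order in the tide it can be replaced by its average, as is done for orbits in [10,13]. Let the CS move in the equatorial plane, and decompose its perturbation into modes $e^{i(m\phi-\nu t)}$. Let $\Omega$ and $\Omega_r$ be the orbital and radial epicyclic frequencies of the gyro. We exclude resonances: $m\Omega-\nu\ne0,\pm\Omega_r$ for every mode other than $m=\nu=0$.

The linearised equatorial geodesic equation has constant coefficients and natural frequencies $0,\pm\Omega_r$. On the orbit with no free eccentricity, each of these other modes therefore forces a displacement proportional to $e^{i(m\Omega-\nu)t}$. Define the radial axis by projecting $\partial_r$ orthogonally to $u$. Its rotation rate relative to the gyro is a local function of the metric and the orbit, invariant under shifts of $t$ and $\phi$. The first-order change of this rate is thus also proportional to $e^{i(m\Omega-\nu)t}$ and has zero mean. Only the stationary axisymmetric mode changes the mean radius, orbital frequency and GPF.

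For a distant CS of mass $M_c$, semi-major axis $L$ and eccentricity $e_c$, the leading averaged tide is the quadrupole $\frac12\mathcal E r^2P_2(\cos\theta)$, with

$$
\mathcal E=\frac{M_c}{L^3(1-e_c^2)^{3/2}}. \tag{20}
$$

## 3 Results

We denote by $\Delta\Omega_P$ the GPF with the tide minus the GPF without it. Its value depends on which property of the orbit is held fixed, and we state this in each case.

### 3.1 Neutron stars

Let the HS have mass $M$, radius $R_*$ and Love number $k_2$. We work to first order in $\mathcal E$ and to all orders in $M/r$. By Section 2.4, the static metric suffices through order $\epsilon_\Omega\epsilon_T$.

Let $\bar r$ be the Regge–Wheeler radius, $N=1-2M/\bar r$ and $x=\bar r/M-1$. On the equator the known exterior solution [2,9] is

$$
\begin{gathered}
-g_{tt}=g^{\bar r\bar r}=N\left(1-\tfrac12H\right),\qquad g_{\phi\phi}=\bar r^2\left(1+\tfrac12K\right),\\
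H=(x^2-1)Z'',\qquad K=H+2Z',\\
Z=\mathcal EM^2\left[\tfrac13P_2(x)+\tfrac54k_2(R_*/M)^5Q_2(x)\right].
\end{gathered}\tag{21}
$$

Primes denote $d/dx$, and $Q_2$ is the Legendre function of the second kind. Far from the star, the two terms reduce to $H=\mathcal E\bar r^2[1+2k_2(R_*/\bar r)^5]$.

We label orbits by the circumferential radius $r=\bar r(1+K/4)$, which is gauge invariant. Equation (18) gives

$$
\Omega_P^2=\frac M{r^3}\left[1+\frac{3K+(x+1)K'-(x+1)^2(NH)'}4\right].
$$

Legendre's equation, $(x^2-1)Z''+2xZ'=6Z$, implies

$$
\begin{aligned}
3K+(x+1)K'&=6Z+2(x+5)Z',\\
(x+1)^2(NH)'&=4(x-1)\left[(2x+1)Z'-3Z\right].
\end{aligned}
$$

Therefore

$$
\Omega_P^2=\frac M{r^3}\left[1+\tfrac32(2x-1)Z-\tfrac12(x+1)(4x-7)Z'\right]. \tag{22}
$$

Inserting $Z$, the shift at fixed $r$ is

$$
\boxed{\ \Delta\Omega_P=-\frac{\mathcal E}4\sqrt{\frac{r^3}M}\left[1-\frac{9M}{2r}+\frac{3M^3}{r^3}-3k_2\left(\frac{R_*}r\right)^5\beta\right]\ } \tag{23}
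$$

where

$$\beta=\tfrac5{12}(x+1)^2\left[3(2x-1)Q_2-(x+1)(4x-7)Q_2'\right].$$

Since $Q_2\simeq2/(15x^3)$ at large $x$, $\beta\to1$ for $r\gg M$. The expansion parameter far from the star is $\mathcal Er^3/M$. For equal masses at $L=10^7$ km, it is only about $10^{-10}$ at the limiting distance of [7].

For a non-rotating HS we can also hold the orbital frequency fixed. Here $\Omega^2=-\partial_{\bar r}g_{tt}/\partial_{\bar r}g_{\phi\phi}$, so (18) and (21) give

$$
\frac{\Omega_P}{|\Omega|}=\partial_{\bar r}\sqrt{g_{\phi\phi}}=1+\tfrac32\left[(x+1)Z'-Z\right]. \tag{24}
$$

This comparison removes the Newtonian slowing of the orbit, which dominates (23).

#### 3.1.1 Dependence on the companion and the equation of state

By (20) and (23), $|\Delta\Omega_P|$ is proportional to $M_c/L^3$ and grows as $r^{3/2}$ far from the HS. This accounts for the trends with mass, separation and orbital radius found in [7]. For $M=M_c=1.4M_\odot$, $L=10^7$ km, $e_c=0$ and $r=2000$ km, substitution gives $\Delta\Omega_P\simeq-3.0\times10^{-4}$ rad/yr.

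We do not recover the appreciable EoS dependence reported there. At fixed $M$, the EoS enters (23) only through $k_2R_*^5$. For $k_2=0.1$ and $R_*=12$ km, this term is a fraction $2\times10^{-12}$ of the shift at 2000 km. A gyro must orbit within a few stellar radii to be sensitive to the EoS.

### 3.2 White dwarfs

Equation (23) holds unchanged for a WD. Take the model of [7], with $M=M_c=M_\odot$, $R_*=6400$ km and $L=10^{10}$ km. At $r=9300$ km we find

$$\Delta\Omega_P\simeq-2.6\times10^{-12}\,(1-0.46\,k_2)\ \text{rad/yr}.$$

The formula remains valid beyond this radius as long as $r\ll L$. The response term is far larger than for an NS, but for $k_2>0$ it opposes the direct term. At equal $M$, $r$ and $\mathcal E$, the greater deformability of the WD thus reduces the shift.

### 3.3 Black holes

For a black hole the exterior is known nonlinearly, and (17) can be evaluated in closed form. Let $|a|<M$, $\sigma=\sqrt{M^2-a^2}$ and $\alpha=a/(M+\sigma)$. Introduce $x,y$ by $\rho^2=\sigma^2(x^2-1)(1-y^2)$ and $z=\sigma xy$.

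Take any tide $U=\sum c_nh_n$, where $h_n=(R/\sigma)^nP_n(\cos\theta)$ and the sum runs over finitely many even $n$. Choose $c_0$ so that $\sum c_n=0$. Let $\gamma_U$ be the function $\gamma$ of the static metric with potential $U$ alone. The distorted Kerr solution [15], as given in [16, Eqs. (1), (2)] and with $\phi$ reversed, is

$$
f=e^{2U}\frac AB,\qquad \varpi=2\sigma e^{-2U}\frac CA-2a,\qquad \mu=\frac{\alpha^2e^{2\gamma_U-2U}B}{(1-\alpha^2)^2\,b_+b_-\,(x^2-y^2)}, \tag{25}
$$

where

$$
\begin{aligned}
b_\pm&=\alpha\exp\Big[2(x\mp y)\sum_nc_n\sum_{l=0}^{n-1}(\pm1)^lh_l\Big],\\
A&=(x^2-1)(1-b_+b_-)^2-(1-y^2)(b_++b_-)^2,\\
B&=[x+1-(x-1)b_+b_-]^2+[(1+y)b_+-(1-y)b_-]^2,\\
C&=(x^2-1)(1-b_+b_-)[b_++b_-+y(b_+-b_-)]\\
&\quad+(1-y^2)(b_++b_-)[1-b_+b_-+x(1+b_+b_-)].
\end{aligned}
$$

At the poles of the horizon, $U=0$ and $b_\pm=\alpha$. The surface gravity $\kappa$ and the horizon angular velocity can be read off there, so they keep their Kerr values. This fixes the normalisation of $t$ and the rotation of the frame. The area is $4\pi\sigma/\kappa$ and the Komar mass is $M$ [15,16], so the Smarr formula gives angular momentum $Ma$. We are therefore comparing holes of equal area and spin.

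On the equator, put $X=\sigma x=\sqrt{\rho^2+\sigma^2}$ and define $\eta$ by $b_\pm=\alpha e^{-\eta}$. Let

$$S_\pm=(X\pm M)\cosh\eta+\frac{MX\pm\sigma^2}{\sigma}\sinh\eta .$$

With $q=(1-\alpha^2)e^{-\eta}/\sigma$, the metric functions factorise as $A=q^2S_+S_-$, $B=q^2S_+^2$ and $C=2\alpha e^{-\eta}xqS_+$. Hence

$$
f=e^{2U}\frac{S_-}{S_+},\qquad \varpi=2a\left(\frac{Xe^{-2U}}{S_-}-1\right),\qquad \mu=e^{2\gamma_U-2U}\frac{S_+^2}{X^2}. \tag{26}
$$

On every equatorial circular geodesic, (18) now gives

$$
\boxed{\ \Omega_P^2=\frac1{2X}\frac d{dX}\left[\frac{X\,e^{U-\gamma_U}}{(X+M)\cosh\eta+\sigma^{-1}(MX+\sigma^2)\sinh\eta}\right]^2\ } \tag{27}
$$

This is exact in the spin and in all the $c_n$. A quadrupolar tide has $c_2=-c_0=\mathcal E\sigma^2/2$, and then

$$
U=-\tfrac14\mathcal E(X^2+\sigma^2),\qquad \gamma_U=\tfrac1{16}\mathcal E^2(X^2-\sigma^2)^2,\qquad \eta=-\mathcal E\sigma X .
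$$

#### 3.3.1 Weak tide at arbitrary spin

In this subsection $r=X+M$ is the Boyer–Lindquist radius. For $\mathcal E=0$, (27) returns the known Kerr value $\Omega_P^2=M/r^3$ [4]. To first order, $S_\pm=X\pm M-\mathcal EX(MX\pm\sigma^2)$. At fixed $\rho$, (27) then gives

$$
\frac{\delta(\Omega_P^2)}{\Omega_P^2}=\mathcal E\left[-\frac{r^3}{2M}+\frac{3r^2}2+\frac{3Mr}2-3M^2-\frac{5a^2}2+\frac{3Ma^2}r\right]. \tag{28}
$$

Following the practice of self-force theory [25], we convert this to fixed orbital frequency. Circular geodesics satisfy $\partial_rF=0$, where $F=f(1+\varpi\Omega)^2-\rho^2\Omega^2/f$. With $s=1/\Omega-a$, expanding (26) gives

$$
\begin{aligned}
\frac F{\Omega^2}={}&s^2+2as-r^2-\frac{2Ms^2}r+2\mathcal EaX^2\left(\frac{2Ms}r-a-\frac{as^2}{r^2}\right)\\
&-\frac{\mathcal E}2(X^2+\sigma^2)\left[s(s-2a)\left(1-\frac{2M}r\right)+r^2-2a^2\right].
\end{aligned}
$$

The unperturbed orbit has $r^3=Ms^2$ and $\partial_r^2F=-6\Omega^2$. The tide moves it by

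$$
\delta r=\frac{\mathcal E}6\left[-\frac{r^4}M+3Mr^2-4M^2r+2as\left(r-\frac{Ma^2}{r^2}\right)+a^2(6M-4r)\right]. \tag{29}
$$

Adding $-3\,\delta r/r$ to (28) and halving, we find at fixed $\Omega$

$$
\boxed{\ \frac{\Delta\Omega_P}{\Omega_P}=\frac{\mathcal E}4\left[3r^2-2M^2-a^2-2as+\frac{2a^3}s\right],\qquad r=(Ms^2)^{1/3}\ } \tag{30}
$$

For $a>0$, retrograde orbits have $s<0$. By Section 2.4, (30) is also the secular shift caused by the electric quadrupolar tide of a real, non-resonant CS in the equatorial plane.

As a check, at $a=0$ equation (30) gives $\mathcal E(3r^2-2M^2)/4$. Equation (24) with $k_2=0$ gives the same value, although it was derived independently in a different gauge.

## 4 Summary and Conclusion

We have obtained the GPF around a tidally deformed rotating object without expanding in the spin or the tide. It is determined by one metric function through (17). That function follows from the host and tidal moments through (11) and (14). This supplies the non-perturbative formalism sought in [7] and removes the limiting distance found there.

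For a Kerr black hole in an even static multipolar tide, the result is the elementary expression (27), with linear limit (30). For an NS or a WD, the linear shift is (23). The EoS enters it only through a term that falls off as $(R_*/r)^5$ relative to the direct tide.

Two restrictions remain. The all-orders results require a stationary axisymmetric tide; for an orbiting CS they apply at first order and away from resonances. For a material star, the dependence of the host moments on the tide must come from an interior solution. We have used only its linear part, $k_2$, but (11), (14) and (17) apply unchanged to a nonlinear or rapidly rotating stellar model.

**Data Availability Statement.** The work is analytic. The quoted numbers are substitutions into the formulas above.
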